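\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumitem,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}
\title{Counting points in partitions of primitive Boolean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{trim partition} sorts the points of a dense subset of a primitive Boolean space according to their local structure. Apps proved that the bounded trim partitions of a fixed space, quasi-ordered by regular refinement, are classified by \emph{extended PO systems}, quasi-ordered by suitable surjective morphisms.

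We give a short self-contained proof of this theorem by counting the points of each partition element in each compact open set. Regular refinement becomes summation of these counts over fibres, and boundedness says that the point at infinity behaves like any other point of the partition. The theorem then reduces to one back and forth argument for compact spaces.

We also prove directly Apps' companion result, which identifies the rank partitions of a space with the ideal completions of its trim partitions.
\end{abstract}
\maketitle

\section{Introduction}

Hanf~\cite{Hanf} singled out the \emph{primitive} Boolean algebras, whose elements are finite disjoint sums of pseudo-indecomposable ones, and described them by structure diagrams. Williams~\cite{Williams} used morphisms to compare the different diagrams of one algebra; Pierce~\cite[Section~3]{Pierce} gives an account of the theory. Apps~\cite{Apps-Stone} realised these diagrams as \emph{trim partitions} $\{X_p\mid p\in P\}$ of a dense subset of the Stone space, which need only be locally compact.

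A trim partition has an \emph{extended PO system} $(P,L,f)$, in which $L$ lists the relatively compact $X_p$ and $f$ gives the sizes of the finite ones. The partition is \emph{bounded} if one compact set contains all the $X_p$ with $p\in L$. The main theorem of Apps~\cite[Theorem~3.37]{Apps} says that the bounded trim partitions of a bounded space, taken up to homeomorphism and ordered by regular refinement, form a quasi-order isomorphic to that of their extended PO systems, with the canonical partition at the top. The proof given there imports the uniqueness theorem for bounded partitions~\cite[Theorem~6.1]{Apps-Stone}. It also develops a calculus of regular refinements, constructs the image of a trim partition under a morphism, and calculates the extended PO system of that image. Its treatment of the canonical partition needs a further result on isomorphism types~\cite[Lemma~3.14]{Apps-Stone}.

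Our purpose is to prove the same theorem from the definitions. We attach to each compact open set $A$ its \emph{count} $p\mapsto|A\cap X_p|$, and make three observations. First, $A$ is $p$-trim exactly when its count is a certain function $e_p$, and any expression for the count of $A$ as a finite sum of such functions is realised by a splitting of $A$ (Section~\ref{sec:def}). Secondly, a map of PO systems is a morphism exactly when summing over its fibres takes each $e_q$ to the function belonging to the image of $q$. So we can merge labels along a morphism without constructing a new trim partition. Thirdly, a bounded partition extends to the one-point compactification, with the new point lying below exactly the labels outside $L$. The condition imposed on $L$ in Apps' ordering is then just the morphism condition at the new point.

In Section~\ref{sec:main} these observations allow a single statement about compact spaces, Theorem~\ref{thm:compact}, to do all the work. It shows that the classifying map is injective, that it reflects the order, and that the canonical partition has the required properties.

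Section~\ref{sec:rank}, which is not needed for the main theorem, concerns the other principal result of~\cite{Apps}: the description of rank partitions as ideal completions. We prove it without the intermediate theory of semi-trim partitions and compact elements.

Both theorems, and the notions occurring in their statements, are taken from~\cite{Apps}, and several of our tools have earlier sources. The back and forth method is Vaught's (see~\cite[1.1.3]{Pierce}, and Dobbertin~\cite{Dobbertin} for measures with values in a monoid). Its application to matching decompositions into trim sets appears in Apps~\cite{Apps-Cat}, and Lemma~\ref{lem:split}(a) is a form of property TP5 in~\cite{Apps}. The functions $e_p$ are, with the order reversed, those used by Wehrung~\cite[Chapter~6]{Wehrung} to represent Pierce's primitive monoids numerically. Merging labels along a morphism goes back to Williams~\cite{Williams}. What we contribute is the reduction described above. No result from these papers is assumed.

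\section{Trim partitions and counts: definitions and basic properties}\label{sec:def}

Throughout, $W$ and $V$ are \emph{$\omega$-Stone spaces}, that is, second countable Hausdorff spaces with a base of compact open sets. These are the Stone spaces of countable Boolean rings. They are metrisable, and diameters refer to a fixed compatible metric. We use $\cong$ for homeomorphism, $\dotplus$ for disjoint union, and $S'$ for the derived set of $S$. Cardinalities are taken in $\overline{\mathbb N}=\{0,1,2,\ldots,\infty\}$. Homeomorphisms and maps between PO systems are written on the right.

\begin{definition}[\emph{PO systems}]
A \emph{PO system} is a set $P$ with a transitive antisymmetric relation $<$, where $p<p$ is allowed. Put $P^d=\{p\mid p\nless p\}$. The notation $p\leqslant q$ means that $p<q$ or $p=q$, and $p\lneqq q$ means that $p<q$ and $p\neq q$. Put $p_\uparrow=\{q\mid q\geqslant p\}$ and $p_\downarrow=\{q\mid q\leqslant p\}$.
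\end{definition}

\begin{definition}[\emph{Trim partitions}]
A \emph{partition} $\mathscr X=\{X_p\mid p\in P\}^*$ of $W$ is a family of disjoint non-empty subsets, which need not cover $W$. Put $X_N=\bigcup_{p\in N}X_p$ for $N\subseteq P$. The \emph{label function} $X_P\to P$ takes the value $p$ on $X_p$. We call $\mathscr X$ a \emph{$P$-partition} if
\[
X_p'\cap X_P=\bigcup_{q<p}X_q\qquad(p\in P).
\]
Let $T(A)=\{p\mid A\cap X_p\neq\emptyset\}$. A compact open set $A$ is \emph{$p$-trim}, or \emph{trim of type $p$}, if $T(A)=p_\uparrow$ and, when $p\in P^d$, the set $A\cap X_p$ is a singleton. A $P$-partition is \emph{trim} if:
\begin{description}
\item[T1] the trim sets form a base for $W$;
\item[T2] any point with a neighbourhood base of $p$-trim sets lies in $X_p$;
\item[T3] every point of $X_p$ is \emph{clean}, meaning that it has a $p$-trim neighbourhood.
\end{description}
\end{definition}

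Axiom T2 can be lost when labels are merged, so we work mostly without it.

\begin{definition}[\emph{Counts and clean labellings}]
A \emph{$P$-labelling} of $W$ is a map $\tau$ from a subset of $W$ to $P$. The \emph{count} of an open set $A$ is the function $\mu_\tau(A)\colon P\to\overline{\mathbb N}$ whose value at $p$ is the number of points of $A$ labelled $p$. Counts are monotone, and additive on disjoint unions. For $p\in P$ define
\[
e_p(q)=\begin{cases}\infty&\text{if }q>p,\\ 1&\text{if }q=p\in P^d,\\ 0&\text{otherwise.}\end{cases}
\]
A compact open set is \emph{$p$-trim} for $\tau$ if its count is $e_p$. The labelling is \emph{clean} if the trim sets form a base and each labelled point $x$ has a neighbourhood base of $\tau(x)$-trim sets. When $\tau$ is the label function of $\mathscr X$, we also write $\mu_{\mathscr X}$ for $\mu_\tau$.
\end{definition}

A clean labelling restricts to a clean labelling of any compact open subset. If $A$ is $p$-trim for a clean labelling, then:
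\begin{description}
\item[C1] if $x\in A$ has label $p$, every label on $A-\{x\}$ is $>p$, and every compact open $B$ with $x\in B\subseteq A$ is $p$-trim (as it lies between two $p$-trim sets);
\item[C2] if $C$ is compact open and every label on $C$ is $>p$, then $A\cup C$ is $p$-trim (as only infinite values of the count are added to).
\end{description}

\begin{lemma}\label{lem:clean}
For a $P$-partition the two meanings of ``$p$-trim'' agree. A partition indexed by $P$ is a $P$-partition satisfying T1 and T3 iff its label function is clean.
\end{lemma}

\begin{proof}
In a $P$-partition, an open set meeting $X_p$ contains infinitely many points of $X_q$ for each $q>p$, and so has count at least $e_p$. This proves the first statement. It also shows that a compact open subset of a $p$-trim set is $p$-trim if it meets $X_p$, so T1 and T3 make the label function clean.

Conversely, if the label function is clean, then each $x\in X_q$ has a neighbourhood base of sets with count $e_q$. Thus $x\in X_p'$ iff $e_q(p)=\infty$, that is, iff $q<p$. Axioms T1 and T3 are immediate.
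\end{proof}

In a trim partition, therefore, $X_p$ is exactly the set of points with a neighbourhood base of $p$-trim sets. In particular, \emph{a trim partition is determined by the counts of the compact open sets}. Also $P$ is countable, as there are only countably many such sets.

\begin{lemma}[Splitting]\label{lem:split}
Let $\tau$ be a clean labelling of $W$ and let $A$ be compact open.
\begin{enumerate}
\item $A$ is a finite disjoint union of trim sets.
\item If $\mu_\tau(A)=e_{p_1}+\cdots+e_{p_n}$, then $A=A_1\dotplus\cdots\dotplus A_n$ with each $A_i$ $p_i$-trim.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we have distinct points $x_1,\ldots,x_n\in A$, with labels $p_1,\ldots,p_n$, such that
\begin{equation}\label{eq:core}
\text{each label on }A-\{x_1,\ldots,x_n\}\text{ is }>p_i\text{ for some }i.
\end{equation}
Choose disjoint $p_i$-trim neighbourhoods $A_i\subseteq A$ of the $x_i$, and cover the compact open set $A-\bigcup_iA_i$ by finitely many trim subsets of it. By~\eqref{eq:core} the type of each of these subsets is $>p_i$ for some $i$, and then so are all its labels. Shrink the subsets to make them disjoint, and adjoin each to a corresponding $A_i$. By C2 the enlarged $A_i$ is still $p_i$-trim, and now $A=A_1\dotplus\cdots\dotplus A_n$.

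It remains to find the points. For (a), cover $A$ by finitely many trim subsets, and take from each a point whose label is its type, discarding repetitions. Then~\eqref{eq:core} holds by C1. For (b), the number of points of $A$ labelled $q$ is infinite if $q>p_i$ for some $i$, and otherwise equals the number of $i$ with $p_i=q$. So distinct points with labels $p_1,\ldots,p_n$ exist, and any such choice satisfies~\eqref{eq:core}.
\end{proof}

\section{Bounded trim partitions of a primitive space}\label{sec:main}

\subsection{Clean labellings of compact spaces}

\begin{theorem}\label{thm:compact}
Let $\tau$ and $\sigma$ be clean $P$-labellings of the compact spaces $W$ and $V$, with $\mu_\tau(W)=\mu_\sigma(V)$. Then there is a homeomorphism $h\colon W\to V$ such that $\mu_\sigma(Ah)=\mu_\tau(A)$ for every clopen $A\subseteq W$.
\end{theorem}

\begin{proof}
Call clopen sets $A\subseteq W$ and $B\subseteq V$ \emph{matched} if they have the same count. Given a matched pair and $\varepsilon>0$, cut $A$ into clopen sets of diameter less than $\varepsilon$, and cut these into trim sets by Lemma~\ref{lem:split}(a). By Lemma~\ref{lem:split}(b), $B$ can be cut into trim sets with the same list of types. So the pair splits into finitely many matched pairs of non-empty sets, which are small on the side of $W$. We can equally make them small on the side of $V$.

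Start from $(W,V)$, alternate sides, and let $\varepsilon\to0$. We obtain successively finer divisions of $W$ and of $V$ into non-empty clopen cells, with diameters tending to $0$, and a matching of the cells at each stage that respects inclusion between stages. Points of either space correspond bijectively to decreasing sequences of cells, one from each stage. Hence there is a bijection $h$ carrying every cell onto its partner, and it is a homeomorphism because the cells form bases. Every clopen set is a finite disjoint union of cells, so $h$ preserves counts.
\end{proof}

In particular, for any clean labelling, two trim sets of the same type are homeomorphic.

\subsection{Morphisms and regular refinements}

For a map $\alpha\colon Q\to P$ of PO systems, put $Q(p)=\{q\mid q\alpha=p\}$. For $m\colon Q\to\overline{\mathbb N}$, define $(\alpha_*m)(p)=\sum_{q\in Q(p)}m(q)$. If $\tau$ is a $Q$-labelling, then the $P$-labelling $\tau\alpha\colon x\mapsto\tau(x)\alpha$ has counts $\alpha_*\mu_\tau(A)$.

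\begin{definition}[\emph{Morphisms and regular refinements}]
The map $\alpha$ is a \emph{morphism} if $\{r\mid r>q\}\alpha=\{p\mid p>q\alpha\}$ for all $q\in Q$.

Let $\mathscr Y=\{Y_q\mid q\in Q\}^*$ and $\mathscr Z=\{Z_p\mid p\in P\}^*$ be trim partitions of $W$. Then $\mathscr Y$ \emph{regularly refines} $\mathscr Z$ via $\alpha$, written $\mathscr Y\prec_\alpha\mathscr Z$, if for each $p\in P$ we have $Y_{Q(p)}\subseteq Z_p$ and every $p$-trim set of $\mathscr Z$ meets $Y_{Q(p)}$.
\end{definition}

\begin{lemma}\label{lem:morphism}
A map $\alpha\colon Q\to P$ is a morphism iff $\alpha_*e_q=e_{q\alpha}$ for all $q\in Q$. In that case $\tau\alpha$ is clean for every clean $Q$-labelling $\tau$.
\end{lemma}

\begin{proof}
The function $\alpha_*e_q$ is infinite on $\{r\mid r>q\}\alpha$, and $e_{q\alpha}$ is infinite on $\{p\mid p>q\alpha\}$. Off these respective sets, each is the indicator function of $\{q\alpha\}$. So the functions agree iff the sets do. When they agree, $q$-trim sets for $\tau$ are $q\alpha$-trim for $\tau\alpha$, which gives the second statement.
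\end{proof}

\begin{proposition}\label{prop:regular}
For trim partitions $\mathscr Y$ and $\mathscr Z$ of $W$ as above, and a map $\alpha\colon Q\to P$, the following are equivalent:
\begin{enumerate}
\item $\mathscr Y\prec_\alpha\mathscr Z$;
\item $Y_{Q(p)}$ is a dense subset of $Z_p$ for each $p\in P$;
\item $\alpha$ is a morphism and $\mu_{\mathscr Z}(A)=\alpha_*\mu_{\mathscr Y}(A)$ for all compact open $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)~$\Rightarrow$~(b): Each point of $Z_p$ has a neighbourhood base of $p$-trim sets.

(b)~$\Rightarrow$~(c): The set $A\cap Y_{Q(p)}$ is dense in $A\cap Z_p$, so the two are either equal or both infinite. This gives the formula. By C1, a small enough compact open neighbourhood of a point of $Y_q$ is both $q$-trim for $\mathscr Y$ and $q\alpha$-trim for $\mathscr Z$. Applying the formula to it gives $\alpha_*e_q=e_{q\alpha}$.

(c)~$\Rightarrow$~(a): The $q$-trim sets of $\mathscr Y$ are $q\alpha$-trim for $\mathscr Z$, so $Y_q\subseteq Z_{q\alpha}$ by T2. By the formula, a compact open set that meets $Z_p$ also meets $Y_{Q(p)}$.
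\end{proof}

\subsection{The canonical partition}

\begin{definition}[\emph{Primitive spaces}]
A non-empty compact open set $A$ is \emph{pseudo-indecomposable (PI)} if, whenever $A=B\dotplus C$ with $B$ and $C$ compact open, $B\cong A$ or $C\cong A$. The space $W$ is \emph{primitive} if each compact open set is a finite disjoint union of PI sets.

For primitive $W$, let $\mathscr S(W)$ be the set of homeomorphism classes $[A]$ of PI sets, where $[A]<[B]$ iff $A\dotplus B\cong A$. A \emph{copy of $p$} will mean a compact open subset of $W$ in the class $p$. The \emph{canonical partition} is $\mathscr X(W)=\{X_p\mid p\in\mathscr S(W)\}^*$, where $X_p$ consists of the points with a neighbourhood base of copies of $p$.
\end{definition}

By induction, whenever a PI set is cut into finitely many compact open pieces, it is homeomorphic to one of them.

\begin{proposition}\label{prop:canonical}
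Let $W$ be primitive. Then $\mathscr X(W)$ is a trim $\mathscr S(W)$-partition, and every trim partition of $W$ regularly refines it.
\end{proposition}

\begin{proof}
\textbf{Step 1}: Every copy of $p$ meets $X_p$. Indeed, repeated cutting gives nested copies of $p$ inside it with diameters tending to $0$, and their common point is in $X_p$.

\textbf{Step 2}: Suppose that $A$ and $B$ are PI and that each contains a copy of the other. Then $A\cong B$, since otherwise the PI property gives $A\cong A\dotplus B\cong B$. Hence the $X_p$ are disjoint. Write $p\lhd q$ if a copy of $p$ contains two disjoint copies of $q$. This relation is transitive, and we have just shown that it is antisymmetric.

\textbf{Step 3}: Let $A$ be a copy of $p$ and let $x\in A\cap X_p$. If $A-\{x\}$ meets $X_q$, then it contains a copy $B$ of $q$. The neighbourhood $A-B$ of $x$ contains a copy of $p$, and hence a second copy of $q$; so $p\lhd q$. Conversely, if $p\lhd q$, then every neighbourhood of $x$ contains a copy of $q$ that misses $x$, so $x\in X_q'$ by Step~1. Thus $A$ has count $e_p$, calculated with respect to $\lhd$. As the PI sets form a base, the label function is clean for $(\mathscr S(W),\lhd)$.

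\textbf{Step 4}: By Theorem~\ref{thm:compact}, the $p$-trim sets are now exactly the copies of $p$, so T2 holds. If $p\lhd q$, take $A$, $x$ and $B$ as in Step~3. Then $A-B$ is $p$-trim by C1, so $A-B\cong A$ and $p<q$. Conversely, $[A]<[B]$ gives $A\cong A\dotplus B\dotplus B$, so $[A]\lhd[B]$. The two relations therefore coincide, and $\mathscr X(W)$ is trim by Lemma~\ref{lem:clean}.

\textbf{Step 5}: Let $\mathscr Y$ be a trim $Q$-partition of $W$. Its $q$-trim sets are all homeomorphic by Theorem~\ref{thm:compact}, and so are PI by C1. Let $q\beta$ be their class; then $Y_q\subseteq X_{q\beta}$. A $p$-trim set of $\mathscr X(W)$ is a copy of $p$. Cut it into trim sets of $\mathscr Y$ by Lemma~\ref{lem:split}(a). One piece is again a copy of $p$, and this piece meets some $Y_q$ with $q\beta=p$. Hence $\mathscr Y\prec_\beta\mathscr X(W)$.
\end{proof}

\begin{remark}
Steps 1, 3 and 5 adapt arguments from~\cite[Theorem~3.17, Corollary~3.21]{Apps}. Using $\lhd$ in place of $<$ until Step~4 removes the need for~\cite[Lemma~3.14]{Apps-Stone}.
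\end{remark}

\subsection{Extended PO systems and the point at infinity}

\begin{definition}[\emph{Extended PO systems}]\label{def:extended}
An \emph{extended PO system} $(P,L,f)$ consists of a PO system $P$, a lower subset $L$, and a map $f$ from
\[
L^d_{\min}=\{p\in L\mid\text{there is no }q<p\}
\]
to the positive integers. Each $p\in L$ is required to have a \emph{finite foundation}: a finite subset of $p_\downarrow$ containing an element $\leqslant r$ for every $r\leqslant p$. An \emph{isomorphism} of extended PO systems is an isomorphism of PO systems respecting $L$ and $f$.

A trim $P$-partition $\{Z_p\mid p\in P\}^*$ is a \emph{trim $(P,L,f)$-partition} if $L$ is the set of $p$ for which $\overline{Z_p}$ is compact, and $|Z_p|=f(p)$ on $L^d_{\min}$. It is \emph{bounded} if $\overline{Z_L}$ is compact. A \emph{bounded space} is a primitive space $W$ for which $\mathscr X(W)$ is bounded. The extended PO system of $\mathscr X(W)$ is denoted $(\mathscr S(W),L_W,f_W)$.

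Write $(Q,M,g)\prec_\alpha(P,L,f)$ if $\alpha\colon Q\to P$ is a surjective morphism with
\[
L=\{p\mid Q(p)\subseteq M\}\qquad\text{and}\qquad f(p)=\sum_{q\in Q(p)}g(q)\quad(p\in L^d_{\min}).
\]
The sum makes sense, because $\alpha$ preserves $<$ and so $Q(p)\subseteq M^d_{\min}$ for these $p$.
\end{definition}

\begin{remark}\label{rem:sizes}
Every trim partition has a unique extended PO system. The set $L$ is lower because $Z_q\subseteq\overline{Z_p}$ for $q\leqslant p$. For $p\in L$, cover $\overline{Z_p}$ by finitely many trim sets, of types $p_i$. Those $p_i\leqslant p$ form a finite foundation, and if $p\in L^d_{\min}$ then $|Z_p|\leqslant\sum_ie_{p_i}(p)<\infty$. For $p\notin L^d_{\min}$ the set $Z_p$ is infinite, since it has a limit point or has non-compact closure.
\end{remark}

Let $W^+=W\cup\{w_\infty\}$ be the one-point compactification of $W$, with $w_\infty$ isolated if $W$ is compact. It is a compact $\omega$-Stone space. Given $(P,L,f)$, let $P^+=P\cup\{*\}$, where the only new relations are
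\[
*<p\quad\text{for }p\in P-L.
\]
This is a PO system, because $P-L$ is an upper set. Extend a $P$-labelling $\sigma$ of $W$ to a $P^+$-labelling $\sigma^+$ of $W^+$ by giving $w_\infty$ the label $*$.

\begin{lemma}\label{lem:infinity}
If $\sigma$ is the label function of a bounded trim $(P,L,f)$-partition $\mathscr Z$ of $W$, then $\sigma^+$ is clean.
\end{lemma}

\begin{proof}
Trim subsets of $W$ remain trim, with the same types. By boundedness, the sets $W^+-K$, where $K$ is compact open and $Z_L\subseteq K\subseteq W$, form a neighbourhood base at $w_\infty$. Such a set has one point labelled $*$ and none with a label in $L$. It has infinitely many labelled $p$ for each $p\in P-L$, since $\overline{Z_p}$ is not compact. So it is $*$-trim.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\mathscr Y$ be a bounded trim $(Q,M,g)$-partition of $W$ and $\mathscr Z$ a bounded trim $(P,L,f)$-partition of $V$. If $(Q,M,g)\prec_\alpha(P,L,f)$, then there is a homeomorphism $h\colon W\to V$ with
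\[
\mu_{\mathscr Z}(Ah)=\alpha_*\mu_{\mathscr Y}(A)\quad\text{for all compact open }A\subseteq W.
\]
\end{proposition}

\begin{proof}
Let $\tau$ and $\sigma$ be the label functions of $\mathscr Y$ and $\mathscr Z$. Extend $\alpha$ to $\alpha^+\colon Q^+\to P^+$ by sending $*$ to $*$. The hypothesis on $L$ says that $(Q-M)\alpha=P-L$, which is the morphism condition at $*$. By Lemmas~\ref{lem:infinity} and~\ref{lem:morphism}, $\tau^+\alpha^+$ and $\sigma^+$ are clean $P^+$-labellings of $W^+$ and $V^+$.

We compare the counts of $W^+$ and $V^+$. Both equal $1$ at $*$ and $f(p)$ at $p\in L^d_{\min}$. Any other $p$ has some $q\in Q(p)$ outside $M^d_{\min}$. This is clear if $p\notin L$. Otherwise $p>s\alpha$ for some $s$, by surjectivity, and the morphism condition supplies $q\in Q(p)$ with $q>s$. By Remark~\ref{rem:sizes}, both counts are then infinite at $p$.

Theorem~\ref{thm:compact} now gives a homeomorphism $W^+\to V^+$ preserving counts. The count at $*$ detects whether a clopen set contains the point at infinity, so this homeomorphism matches the two points at infinity. Its restriction to $W$ is the required $h$.
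\end{proof}

\subsection{The classification theorem}

\begin{definition}
Let $\mathscr T(W)$ be the set of bounded trim partitions of $W$, taken up to homeomorphisms of $W$ and relabelling. Put $[\mathscr Y]\prec[\mathscr Z]$ if some representative of $[\mathscr Y]$ regularly refines some representative of $[\mathscr Z]$.

Let $\mathscr P(W)$ be the set of isomorphism classes of the extended PO systems of these partitions. Put $[(Q,M,g)]\prec[(P,L,f)]$ if $(Q,M,g)\prec_\alpha(P,L,f)$ for some $\alpha$.
\end{definition}

\begin{theorem}[{Apps~\cite[Theorem~3.37]{Apps}}]\label{thm:main}
For a bounded $\omega$-Stone space $W$, the map $\theta$ taking a partition to its extended PO system is an isomorphism of quasi-orders
\[
(\mathscr T(W),\prec)\longrightarrow(\mathscr P(W),\prec).
\]
The classes $[\mathscr X(W)]$ and $[(\mathscr S(W),L_W,f_W)]$ are greatest, and so maximal, in the respective quasi-orders.
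\end{theorem}

\begin{proof}
The relation on $\mathscr T(W)$ is a quasi-order, since condition (b) of Proposition~\ref{prop:regular} is reflexive, transitive and invariant under homeomorphisms. The map $\theta$ is well defined, since the order, $L$ and $f$ can all be read off from the partition, and it is surjective by definition. Let $\mathscr Y$ and $\mathscr Z$ be bounded trim partitions of $W$, with systems $(Q,M,g)$ and $(P,L,f)$.

Suppose that $\mathscr Y\prec_\alpha\mathscr Z$. By Proposition~\ref{prop:regular}, $\alpha$ is a morphism and $Y_{Q(p)}$ is dense in $Z_p$ for every $p$. Hence $\alpha$ is surjective. The set $\overline{Z_p}=\overline{Y_{Q(p)}}$ is compact iff $Q(p)\subseteq M$, because $\overline{Y_M}$ is compact. If $Z_p$ is finite then it equals $Y_{Q(p)}$, so $f(p)=\sum_{q\in Q(p)}g(q)$. Thus $(Q,M,g)\prec_\alpha(P,L,f)$.

Conversely, suppose that $(Q,M,g)\prec_\alpha(P,L,f)$, and take $h\colon W\to W$ from Proposition~\ref{prop:lift}. The image $\mathscr Yh$ satisfies $\mathscr Yh\prec_\alpha\mathscr Z$ by Proposition~\ref{prop:regular}(c), so $[\mathscr Y]\prec[\mathscr Z]$. This applies in particular when $\alpha$ is an isomorphism of extended PO systems. In that case $\mathscr Yh$ and $\mathscr Z$ have the same counts after relabelling, and therefore coincide. So $\theta$ is injective, and it preserves and reflects $\prec$.

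Finally, $[\mathscr X(W)]$ belongs to $\mathscr T(W)$ by hypothesis and is greatest by Proposition~\ref{prop:canonical}. Its image under $\theta$ is therefore greatest in $\mathscr P(W)$.
\end{proof}

\begin{remark}
When $\alpha$ is the identity, Proposition~\ref{prop:lift} is the uniqueness statement of~\cite[Theorem~6.1]{Apps-Stone}, so that statement has been proved along the way. Boundedness is exactly what Lemma~\ref{lem:infinity} needs: the complement of any $*$-trim set is a compact subset of $W$ containing $Z_L$.
\end{remark}

\section{Rank partitions and ideal completions}\label{sec:rank}

Rank partitions were defined in~\cite{Apps} to generalise the rank diagrams of Myers; see~\cite[Sections~1 and~4]{Apps} for the work of Myers and Hansoul on the compact case. In this section partitions that differ by a relabelling are identified.

\begin{definition}[\emph{Rank partitions}]
An element of $P$ is \emph{separated} if no strictly increasing sequence has it as supremum. A $P$-partition $\mathscr Z$ that covers $W$, with label function $\tau$, is a \emph{rank partition} if:
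\begin{description}
\item[RP1] whenever $q$ is separated, $x_k\to x$, $\tau(x)\geqslant q$, and the $\tau(x_k)$ are pairwise incomparable or strictly increasing, we have $\tau(x_k)\geqslant q$ for almost all $k$;
\item[RP2] whenever $\tau(x)$ is not separated, $x$ is the limit of a sequence of points with labels $\lneqq\tau(x)$.
\end{description}
Its \emph{clean interior} $\mathscr Z^o$ is obtained by keeping only the clean points of each $Z_p$ and discarding empty sets.
\end{definition}

\begin{definition}[\emph{Ideal completions}]
An \emph{ideal} of $P$ is a non-empty, upward directed lower set. The ideals form a PO system $\id(P)$ under inclusion, where $J<J$ unless $J=p_\downarrow$ with $p\in P^d$. For a trim $P$-partition $\mathscr Y$, let $I_w$ be the set of types of the trim neighbourhoods of $w$, and let $Y(J)=\{w\mid I_w=J\}$. The \emph{ideal completion} of $\mathscr Y$ is $\id(\mathscr Y)=\{Y(J)\mid J\in\id(P)\}$.
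\end{definition}

The next lemma reproves properties TP1 to TP3 of~\cite{Apps}.

\begin{lemma}\label{lem:ideals}
Let $\mathscr Y$ be a trim $P$-partition of $W$.
\begin{enumerate}
\item Each $I_w$ is an ideal, and $Y(p_\downarrow)=Y_p$.
\item For an ideal $J$, a $p$-trim set meets $Y(J)$ iff $p\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A trim subset of a $p$-trim set has type $\geqslant p$, so $I_w$ is non-empty and directed by T1. It is lower because, for $q<p$, the union of a $p$-trim set and a $q$-trim set is $q$-trim by C2. If $w\in Y_p$, then its trim neighbourhoods have types $\leqslant p$, and T3 gives $I_w=p_\downarrow$. If $I_w=p_\downarrow$, then all small trim neighbourhoods of $w$ are $p$-trim, and T2 gives $w\in Y_p$.

(b) ``Only if'' is clear. If $p\in J$, choose a cofinal sequence $p=p_0\leqslant p_1\leqslant\cdots$ in the countable set $J$. Every $p_n$-trim set meets $Y_{p_{n+1}}$. So inside the given set there are nested $p_n$-trim sets with diameters tending to $0$. They form a neighbourhood base at a point $w$, and $I_w=J$.
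\end{proof}

\begin{theorem}[{Apps~\cite[Corollary~4.22]{Apps}}]
For an $\omega$-Stone space $W$, ideal completion is a bijection from the trim partitions of $W$ onto its rank partitions, and its inverse is the clean interior.
\end{theorem}

\begin{proof}
(i) Let $\mathscr Y$ be a trim $P$-partition. By Lemma~\ref{lem:ideals}, the $Y(J)$ are non-empty and cover $W$, and $w\in\overline{Y(J)}$ iff $I_w\subseteq J$. To see that $\id(\mathscr Y)$ is an $\id(P)$-partition, it remains to check that a point $w\in Y(J)$ lies in $Y(J)'$ iff $J<J$. For principal $J$ this follows from $Y(p_\downarrow)=Y_p$. For non-principal $J$, any trim neighbourhood of $w$, say of type $p$, contains a point of $Y_p$, which differs from $w$. It therefore contains a $p$-trim set missing $w$, and this set meets $Y(J)$.

Suprema of increasing sequences in $\id(P)$ are unions, and $P$ is countable, so the separated elements are the principal ideals. The set $\{w\mid p_\downarrow\subseteq I_w\}$ is the union of the $p$-trim sets and so is open, which gives RP1. If $I_x$ is not principal, each $p$-trim neighbourhood of $x$ contains a point with label $p_\downarrow\subsetneq I_x$, which gives RP2. So $\id(\mathscr Y)$ is a rank partition.

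(ii) Let $\mathscr Z$ be a rank $P$-partition with label function $\tau$, and let $S$ be the set of separated elements. Note that $\overline{Z_p}=\{x\mid\tau(x)\leqslant p\}$.

\textbf{Step 1}: For $q\in S$, the set $U_q=\{x\mid\tau(x)\geqslant q\}$ is open. Otherwise $x_k\to x\in U_q$ with no $x_k$ in $U_q$. By Ramsey's theorem, we may assume that the $\tau(x_k)$ are pairwise incomparable, strictly increasing, or non-increasing. RP1 excludes the first two cases. In the third, $x\in\overline{Z_{\tau(x_1)}}$, so $q\leqslant\tau(x)\leqslant\tau(x_1)$, a contradiction.

\textbf{Step 2}: If $q\in S$, the open set $A$ meets $Z_q$, and $x\in A\cap U_q$, then $x$ has a $q$-trim neighbourhood inside $A$. For choose $y\in A\cap Z_q$, with $y=x$ if $\tau(x)=q$. Let $B$ be the union of compact open neighbourhoods of $x$ and $y$ in $A\cap U_q$, so that $T(B)=q_\uparrow$. If $q\in P^d$, then neither point is in $Z_q'$, and we can arrange that $B\cap Z_q=\{y\}$.

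\textbf{Step 3}: If $A$ is compact open and $x\in A$, then $T(A)$ contains some $q\in S$ with $q\leqslant\tau(x)$. For as $r$ runs through a chain in $T(A)$, the nested compact sets $A\cap\overline{Z_r}$ have a common point, whose label is a lower bound for the chain. By Zorn's lemma $T(A)$ has a minimal element $q\leqslant\tau(x)$. By RP2, a minimal element of $T(A)$ is separated.

\textbf{Step 4}: By the last sentence and Step~2, the clean points are those with labels in $S$. So $\mathscr Z^o$ is the $S$-partition $\{Z_q\mid q\in S\}^*$. For $q\in S$ it has the same $q$-trim sets as $\mathscr Z$, by Step~3. Steps~2 and~3 give T1 and T3. A point with a neighbourhood base of $q$-trim sets lies in $U_q\cap\overline{Z_q}=Z_q$, which gives T2. Thus $\mathscr Z^o$ is trim, and $I_x=S\cap\tau(x)_\downarrow$ by Step~2 with $A=W$. Hence
\[
\tau(x)\leqslant\tau(y)\iff x\in\overline{Z_{\tau(y)}}\iff I_x\subseteq\tau(y)_\downarrow\iff I_x\subseteq I_y.
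\]
So $\tau(x)=\tau(y)$ iff $I_x=I_y$, which says that $\mathscr Z=\id(\mathscr Z^o)$.

Finally, apply Step~4 to $\mathscr Z=\id(\mathscr Y)$. Its separated labels are the principal ideals, so its clean interior is $\{Y(p_\downarrow)\mid p\in P\}^*=\mathscr Y$.
\end{proof}

\begin{remark}
Part (i) is close to the argument for~\cite[Theorem~4.21]{Apps}. Steps~1 to~3 supply proofs of the facts that~\cite[Theorem~4.12]{Apps} quotes from Myers.
\end{remark}

\end{document}
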